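\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}

\title{Rainbow--free colorings of arbitrary Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A coloring of an abelian group is rainbow--free if every $3$--term arithmetic progression repeats a color. We characterize the rainbow--free colorings of every abelian group, finite or infinite, with any number of colors. This extends a theorem of Montejano and Serra on $3$--colorings of finite abelian groups of odd order. As a consequence we determine, for every finite abelian group and every $k$, how large the smallest class of a rainbow--free $k$--coloring can be.
\end{abstract}

\maketitle

\section{Introduction}

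By a \emph{coloring} of an abelian group $G$ we mean a map $c$ from $G$ onto a possibly infinite set of colors. It is a \emph{$k$--coloring} if there are exactly $k$ colors. We use the same letter for a color and for its class. A \emph{progression} is a triple $(x,y,z)$ with $x+z=2y$, and $c$ is \emph{rainbow--free} if no progression receives three distinct colors. For $X\subseteq G$ and $j\in\Z$ we write $jX=\{jx:x\in X\}$.

Rainbow--free colorings were first studied by Jungi\'c, Licht, Mahdian, Ne\v set\v ril and Radoi\v ci\'c~\cite{jungic}. They found the integers $n$ for which the cyclic group $\Z_n$ has a rainbow--free $3$--coloring, and showed that such a coloring has a class with at most $n/6$ elements. Axenovich and Fon-Der-Flaass~\cite{axenovich} proved the corresponding bound for intervals. For groups of odd order the structure of these $3$--colorings is known.

\begin{theorem}[Montejano and Serra~\cite{ms}]\label{thm:ms}
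A $3$--coloring of a finite abelian group $G$ of odd order is rainbow--free if and only if, after a translation, some proper subgroup $H$ has the following properties: $H$ contains a color class, the coloring of $H$ is rainbow--free, the other cosets of $H$ are monochromatic, and $c(x)=c(-x)=c(2x)$ for all $x\notin H$.
\end{theorem}

For finite $G$, let $m_k(G)$ be the largest possible size of the smallest class in a rainbow--free $k$--coloring of $G$, with $m_k(G)=0$ if there is no such coloring. Let $\mathcal P_0$ be the set of odd primes $p$ such that $-1$ and $2$ generate the multiplicative group modulo $p$, and let $\mathcal P_1$ consist of the other odd primes. Montejano and Serra also treated cyclic groups of even order. They proved a conjecture from~\cite{jnr} by showing that, if $G$ is cyclic or has odd order, then
\begin{equation}\label{eq:ms}
m_3(G)=\left\lfloor \frac{|G|}{\min\{2p,q\}}\right\rfloor ,
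\end{equation}
where $p$ and $q$ are the least prime factors of $|G|$ in $\mathcal P_0$ and $\mathcal P_1$ respectively (or $\infty$ if there are none). They observed that \eqref{eq:ms} fails for general groups of even order.

Later work has described the $3$--colorings of $\Z_p$ with no rainbow solution to other linear equations (see~\cite{hm}), and has determined how many colors a rainbow--free coloring can have. Let $w$ be defined on the odd positive integers by $w(ab)=w(a)+w(b)$, with $w=1$ on $\mathcal P_0$ and $w=2$ on $\mathcal P_1$. The cyclic case of the next result is due to Butler et al.~\cite{butler}.

\begin{theorem}[Young~\cite{young}]\label{thm:young}
Let $G$ be a finite abelian group with $[G:2G]=2^s$, and let $\ell$ be the largest odd divisor of $|G|$. The maximum number of colors in a rainbow--free coloring of $G$ is $2^s+w(\ell)$.
\end{theorem}

In this paper we characterize the rainbow--free colorings with no restriction on the abelian group or on the number of colors. Every such coloring consists of layers with at most two colors each, arranged as in Theorem~\ref{thm:ms}, around a possibly empty core. The core may carry many colors, and its coloring belongs to one of two explicit families. To state the result we need some notation.

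A \emph{nest} in $G$ is a family of cosets of subgroups of $G$ which is totally ordered by inclusion and has $G$ as a member. Its \emph{core} is the intersection of all its members, and is either a coset or empty. The points outside the core are partitioned into \emph{layers}, two points being in the same layer if they belong to the same members. Thus a finite chain of subgroups $G=H_0>\dots>H_t$ is a nest with core $H_t$ and layers $H_i\setminus H_{i+1}$.

A coloring of a group $H$, or of a coset of $H$, is \emph{basic} if, up to translation, it is of one of the following types.
\begin{itemize}
\item \emph{Star type.} There is a color $C$, the \emph{background}, such that any two points $a,b\notin C$ of distinct colors satisfy $a-b\notin 2H$ and $c(2b-a)=c(a)$.
\item \emph{Triangle type.} There is a subgroup $L$ with $H/L\cong\Z_2^2$ whose nonzero cosets $L_1,L_2,L_3$ are monochromatic, of distinct colors $A_1,A_2,A_3$. Every coset of $2H$ which is not monochromatic has, for some $\{i,j,k\}=\{1,2,3\}$, just the colors $A_j,A_k$, and its coloring is invariant under translation by the elements of $2L_i$.
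\end{itemize}
Colorings with at most two colors, and colorings which are constant on the cosets of $2H$, are of star type. Remark~\ref{rem:star} shows how to construct all the others of this type.

\begin{theorem}\label{thm:main}
Let $G$ be an abelian group and let $c$ be a coloring of $G$. Then $c$ is rainbow--free if and only if there is a nest in $G$, with core $Q$, such that the following four conditions hold:
\begin{enumerate}
\item[{\rm (i)}] every layer has at most two colors, and either $Q$ is empty or its coloring is basic;
\item[{\rm (ii)}] if a coset of a subgroup $K$ is a member of the nest, then all other cosets of $K$ are monochromatic;
\item[{\rm (iii)}] for every point $a$ of such a member, $c(a-d)=c(a+d)$ if $d\notin K$, and $c(a+2d)=c(a+d)$ if $2d\notin K$;
\item[{\rm (iv)}] if $x,x+2d\in Q$ have distinct colors and $Q+d\neq Q$, then the coset $Q+d$ has one of these two colors.
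\end{enumerate}
\end{theorem}

If $Q$ is a coset of $H$, then the other cosets of $H$ are monochromatic by (ii). Condition (iv) is the only link between their colors and the coloring of $Q$, and it concerns only the elements of order two in $G/H$. When $G$ has odd order, (iv) is void and basic colorings have at most two colors. Theorem~\ref{thm:ms} is then recovered by taking the largest proper member of the nest.

Theorem~\ref{thm:main} allows us to compute $m_k(G)$ in all cases.

\begin{theorem}\label{thm:mk}
Let $G$ be an abelian group of order $n$ with $[G:2G]=2^s$. Put $N_j=2^s$ for $j\ge3$, except that $N_3=2^{s+1}$ if $s\ge 2$ and $G$ has an element of order $4$. Let
$$
f_j(x)=\begin{cases} x & \text{if } j\le 1,\\ \lfloor x/2\rfloor & \text{if } j=2,\\ \lfloor N_j/j\rfloor\, x/N_j & \text{if } j\ge 3.\end{cases}
$$
Then, for every $k\ge1$,
$$
m_k(G)=\max\{f_{k-w(\ell)}(n/\ell):\ \ell \text{ is an odd divisor of } n\}.
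$$
In particular, \eqref{eq:ms} holds if $s\le1$, and $m_3(G)=\lfloor N_3/3\rfloor\, n/N_3$ if $s\ge2$.
\end{theorem}

Theorem~\ref{thm:young} is the part of this statement which tells when $m_k(G)>0$.

Our proofs use neither Theorems~\ref{thm:ms} and~\ref{thm:young} nor the inverse theorems on sumsets on which~\cite{ms} relies. Say that a color $C$ \emph{dominates} an element $d\in G$ if, whenever $c(x)\ne c(x+d)$, one of these two colors is $C$. For $d=1$ in the integers this is the dominant color of Jungi\'c et al.~\cite{jungic}. We show that every element of $2G$ has a dominant color, and that outside a certain subgroup these colors form a coloring with no rainbow triangles, to which a theorem of Gallai applies. Related structure theorems were obtained by Hales and Straus~\cite{hales} for planes with at most two colors on each line, and by Chun et al.~\cite{chun}, also following Gallai, for projective geometries with no rainbow triangles.

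The paper is organized as follows. Section~\ref{sec:tools} contains the two classical results that we use and a lemma which produces nests. Dominant colors are obtained in Section~\ref{sec:dom}. In Section~\ref{sec:bi} we study cosets with two colors, and in Section~\ref{sec:core} we locate the core. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:mk} in Section~\ref{sec:small}.

\section{Some tools from Group Theory and Graph Theory}\label{sec:tools}

We need the following result on unions of subgroups (see e.g.~\cite{bhargava}).

\begin{theorem}[Scorza]\label{thm:scorza}
If a group $E$ is the union of three proper subgroups $E_1,E_2,E_3$ with intersection $E_0$, then $E/E_0\cong\Z_2^2$ and the $E_i/E_0$ are its three subgroups of order two.
\end{theorem}

Consider a complete graph, possibly infinite, with colored edges. A \emph{module} is a set $U$ of vertices such that each vertex outside $U$ is joined to all of $U$ in a single color. Two disjoint modules are joined in a single color. Any intersection of modules is a module. So is the union of a \emph{connected} family of modules, that is, a family whose intersection graph is connected.

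\begin{theorem}[Gallai~\cite{gallai}, see also~\cite{gs}]\label{thm:gallai}
A finite edge--colored complete graph with at least two vertices and no rainbow triangle has a partition into at least two modules such that at most two colors appear on the edges between distinct parts.
\end{theorem}

For an edge $\epsilon$, let $\mu(\epsilon)$ be the smallest module containing its ends. We note that:
\begin{itemize}
\item[($*$)] if $\mu(\epsilon)$ is split into two nonempty sets which are joined in a single color, then this is the color of $\epsilon$.
\end{itemize}
Indeed, both sets are modules, so neither contains $\epsilon$.

A \emph{Gallai coloring} of an abelian group $G$ is a coloring $\gamma$ of $G\setminus\{0\}$ such that $\gamma(-d)=\gamma(d)$, and $\gamma(d),\gamma(e),\gamma(d+e)$ are never pairwise distinct.

\begin{lemma}\label{lem:nest}
Let $c$ be a coloring of an abelian group $G$. Let $\gamma$ be a Gallai coloring of $G$ such that $\gamma(d)$ dominates $d$ for every $d\neq0$. Then there is a nest in which the core and each layer have at most two colors, and such that, for every member $R$,
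\begin{equation}\label{eq:nest}
c(x)=\gamma(x-a)\qquad\text{for all } a\in R \text{ and } x\notin R .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta$ be the generalized dihedral group of $G$. It consists of translations $t_d$ and reflections $r_a$, for $d,a\in G$, with $t_dt_e=t_{d+e}$, $t_dr_a=r_at_{-d}=r_{a+d}$ and $r_ar_b=t_{a-b}$. Put $\phi(t_d)=\gamma(d)$ for $d\ne0$ and $\phi(r_a)=c(a)$. Give the edge $\{u,v\}$ of the complete graph on $\Delta$ the color $\phi(u^{-1}v)$. By the hypotheses there is no rainbow triangle. Left multiplication preserves the colors, and if $t\neq1$ is a translation then every edge $\{v,tv\}$ has color $\phi(t)$.

Let $\mathcal C$ be a maximal chain of subgroups of $\Delta$ which are modules. We claim that nonidentity elements $u_1,u_2,u_3$ lying in the same members of $\mathcal C$ cannot have three distinct values of $\phi$.

Suppose they do. Let $K^-$ be the union of the members of $\mathcal C$ which miss them and $K^+$ the intersection of those which contain them. Both subgroups are modules and, by maximality, no subgroup strictly between them is a module. The left cosets of $K^-$ in $K^+$ are the vertices of an edge--colored complete graph $W$ with no rainbow triangle, on which $K^+$ acts transitively. We work in $W$, where the edges $\epsilon_i=\{K^-,u_iK^-\}$ have distinct colors. Let $\mu_i=\mu(\epsilon_i)$.

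The images of $\mu_i$ under $K^+$ form a connected family. Otherwise the unions of its components would form an invariant partition of $W$ into modules, and the part containing the vertex $K^-$ would give a subgroup strictly between $K^-$ and $K^+$ which is a module.

Every edge $\{x,y\}$ whose color is not that of $\epsilon_i$ lies in an image of $\mu_i$. To see this, take a shortest sequence $U_1,\dots,U_h$ of images with $x\in U_1$, $y\in U_h$ and consecutive terms intersecting. If $h\ge2$, then $U=U_2\cup\dots\cup U_h$ is a module, $x\notin U$ and $y\notin U_1$. For $p\in U_1\setminus U$ and $q\in U_1\cap U$ the edges $pq$, $py$ and $xy$ then have the same color, contrary to ($*$).

Replacing $\epsilon_2$ and $\epsilon_3$ by suitable images, we may therefore assume that
$$\mu_1\subseteq\mu_2\subseteq\mu_3\subseteq g\mu_1\subseteq g\mu_2$$
for some $g\in K^+$. Replacing $g$ by $g^2$, we may assume that $g$ is a translation. If $g\ne1$, choose $i\in\{1,2\}$ such that the color of $\epsilon_i$ is not $\phi(g)$. A vertex $p\in\mu_i\setminus g^{-1}\mu_i$ would be joined in color $\phi(g)$ to $g^{-1}p$, hence to the whole module $g^{-1}\mu_i\subseteq \mu_i$. By ($*$) there is no such vertex, so $g\mu_i=\mu_i$. Thus $\mu_1=\mu_2=\mu_3$, and this is also true if $g=1$.

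The module $\mu(\epsilon)$ is obtained from $\epsilon$ by repeatedly adding vertices which are joined in distinct colors to two vertices already present, and each of its vertices is reached in finitely many steps. Hence there is a finite set $F$, containing the three edges, such that every module of the graph on $F$ which contains one of them contains all three. Choose $F$ minimal. A module of a module is a module, so no proper module of $F$ contains any $\epsilon_i$. All three edges then join distinct parts of the partition given by Theorem~\ref{thm:gallai}. This contradiction proves the claim.

For each $K\in\mathcal C$ which contains a reflection, $R_K=\{a:r_a\in K\}$ is a coset of $\{d:t_d\in K\}$. These cosets form a nest, and by the claim its core and its layers have at most two colors each. If $a\in R_K$ and $x\notin R_K$, then $r_x$ is joined to $1$ and to $r_a$ in the same color, which is \eqref{eq:nest}.
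\end{proof}

\section{Dominant colors}\label{sec:dom}

In this section and the next two, $c$ is a rainbow--free coloring of an abelian group $G$. If two terms of a progression have distinct colors, then the third term has one of these two colors. We use this rule without further mention.

For $d\in G$, let $\Gamma_d$ be the graph on the set of colors whose edges are the pairs $\{c(x),c(x+d)\}$ with $c(x)\neq c(x+d)$. Then $\Gamma_{-d}=\Gamma_d$, and a color dominates $d$ if and only if it lies on every edge of $\Gamma_d$. A \emph{$d$--word} is a sequence of the form $c(x)\,c(x+d)\cdots c(x+jd)$. Arguments with such words, for $d=1$ in the integers, go back to~\cite{jungic,axenovich}. Throughout the section $A,B,C$ denote distinct colors.

\begin{lemma}\label{lem:words}
Let $d\in G$.
\begin{enumerate}
\item[{\rm (i)}] If a $2d$--word is written above a $d$--word of the same length, then the columns with two distinct letters have a letter in common.
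\item[{\rm (ii)}] Every edge of $\Gamma_{2d}$ is an edge of $\Gamma_d$ and meets every edge of $\Gamma_d$.
\item[{\rm (iii)}] In a $d$--word, a factor $AC^hB$ with $h\ge1$ can only be followed by $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triple $(x+2id,\,y+id,\,2y-x)$ is a progression for every $i$, so the common letter in (i) is $c(2y-x)$. Part (ii) follows from the progressions $(x,x+d,x+2d)$ and from (i) for words of length two. In (iii), number the positions from $0$ to $h+1$. Then $h$ is even, since otherwise the two ends and the middle are rainbow. The progressions $(0,h/2+1,h+2)$ and $(h,h+1,h+2)$ force the color $C$ at position $h+2$.
\end{proof}

\begin{lemma}\label{lem:three}
Suppose that a $2d$--word $u$ is a permutation of $AAC$ and a $d$--word $v$ is a permutation of $BBC$. Then $u=ACA$ and $v=BCB$.
\end{lemma}

\begin{proof}
We first observe that $C$ has the same position in any two such words. Otherwise the columns would be $AB$, $AC$ and $CB$, contrary to Lemma~\ref{lem:words}~(i).

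Suppose that this position is not the middle one. Changing the sign of $d$ if necessary, we have $u=AAC$ and $v=BBC$. By the observation, $ACA$ and $CAA$ are not $2d$--words, and $BCB$ and $CBB$ are not $d$--words. If the run of $A$'s in an occurrence of $u$ had a left end, we would find either $CAA$ or, by Lemma~\ref{lem:words}~(iii), $ACA$. The same applies to $v$. Hence there are $x,y\in G$ with
$$
x+2id\in A \ \text{ and }\ y+id\in B \ \text{ for all } i\le0,\qquad x+2d\in C,\qquad y+d\in C .
$$
For every $i$, the point $z_t=2y-x+2td$ forms a progression with $x+2id$ and $y+(i+t)d$. Taking $i$ sufficiently negative gives $z_t\in A\cup B$. Taking $i=1$ then gives $z_t\in B$ for $t<0$, and taking $i=0$ gives $z_1\in A$. So $BBA$ is a $2d$--word and, by the observation, neither $ACC$ nor $CAC$ is a $d$--word.

It follows that $x+d\in A$. Also $x+4d\in C$, since $ACA$ is not a $2d$--word. The $d$--word starting at $x$ is thus $AACAC$ or $AACCC$, and it contains $CAC$ or $ACC$. This is a contradiction.
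\end{proof}

\begin{proposition}\label{prop:dom}
Every element of $2G$ is dominated by some color.
\end{proposition}

\begin{proof}
Suppose that no color dominates $2d$. By Lemma~\ref{lem:words}~(ii), $\Gamma_{2d}=\Gamma_d$ is a triangle, say on $A,B,C$.

For $e\in\{d,2d\}$, say that $A$ is \emph{isolated in $C$ at step $e$} if, whenever $x\in A$ and one of $x\pm e$ is in $C$, all four points $x\pm e$, $x\pm2e$ are in $C$. This holds if no $e$--word is a permutation of $AAC$, and it implies that $CCA$ is an $e$--word.

An edge of $\Gamma_{2d}$ gives a $d$--word of length three with distinct ends. After renaming the colors and possibly changing the sign of $d$, we may assume that $BBC$ is a $d$--word. By Lemma~\ref{lem:three}, $A$ is isolated in $C$ at step $2d$, so $CCA$ is a $2d$--word. By the same lemma $B$ is isolated in $A$ at step $d$, so $AAB$ is a $d$--word. Repeating this argument twice, with the colors permuted cyclically, we find that at both steps $A$ is isolated in $C$, $C$ is isolated in $B$, and $B$ is isolated in $A$.

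Consider the nonempty sets
$$
T_A=A\cap(C-2d),\qquad T_C=C\cap(B-2d),\qquad T_B=B\cap(A-2d).
$$
Let $x\in T_A$ and $y\in T_C$. By isolation $x+d\notin A$, so $x\pm d,\,x\pm2d\in C$. Likewise $y\pm d,\,y\pm 2d\in B$. Each line below describes one point in two ways, and the two progressions determine its color:
\begin{align*}
2y-x&=2(y+d)-(x+2d)\in C,\\
2(y+d)-x&=2(y+2d)-(x+2d)\in B,\\
2x-y&=2(x+d)-(y+2d)\in C,\\
2x-(y-2d)&=2(x+2d)-(y+2d)\in B.
\end{align*}
Thus $2y-x$ and $2x-y$ belong to $T_C$. The analogous statements hold with the pair $(T_A,T_C)$ replaced by $(T_C,T_B)$ or by $(T_B,T_A)$.

Let $K_A$ be the subgroup generated by $T_A-T_A$, and define $K_B$ and $K_C$ likewise. We have $y-x=(2y-x)-y\in K_C$ for all $x\in T_A$ and $y\in T_C$, so $K_A\subseteq K_C$. By cyclic symmetry the three subgroups are equal. The set $T_A$ is invariant under the reflections $x\mapsto 2b-x$ with $b\in T_B$, hence under translation by $2K_B=2K_C$. But then $2y-x=x+2(y-x)$ lies in both $T_A$ and $T_C$, a contradiction.
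\end{proof}

\section{Bichromatic cosets}\label{sec:bi}

In this section $A_1,A_2,A_3$ are distinct colors, and $\{i,j,k\}=\{1,2,3\}$.

\begin{lemma}\label{lem:strips}
Let $e_1+e_2+e_3=0$, where $A_i$ dominates $e_i$ for each $i$. Then every coset of $\langle e_1,e_2\rangle$ which is not monochromatic has exactly two colors, both among $A_1,A_2,A_3$.
\end{lemma}

\begin{proof}
Pull back the coloring of the coset to the triangular lattice $\{p\in\Z^3:p_1+p_2+p_3=1\}$, by an affine map whose linear part sends $(0,1,-1)$, $(-1,0,1)$, $(1,-1,0)$ to $e_1,e_2,e_3$. An edge of the lattice has \emph{direction} $i$ if its ends have the same $i$--th coordinate. If the ends of such an edge have distinct colors, one of them is $A_i$.

Suppose that a vertex of a unit triangle has a color $F\notin\{A_1,A_2,A_3\}$, and that the opposite side has direction $i$. The ends of this side have colors in $\{F,A_j\}$ and $\{F,A_k\}$ respectively. Neither is $A_i$, so they are equal, and hence both are $F$. The whole lattice then has color $F$. We may thus assume that only $A_1,A_2,A_3$ appear.

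Suppose next that some unit triangle is rainbow. The vertex opposite to its side of direction $i$ does not have color $A_i$. By symmetry we may assume that $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ have colors $A_2,A_3,A_1$ respectively. The following colors are then forced in turn, each by two neighbors:
$$
\begin{array}{c|c|c}
\text{point}&\text{neighbors}&\text{color}\\ \hline
(1,-1,1)&(1,0,0),\ (0,0,1)&A_1\\
(2,-1,0)&(1,0,0),\ (1,-1,1)&A_2\\
(2,-2,1)&(1,-1,1),\ (2,-1,0)&A_1\\
(1,1,-1)&(1,0,0),\ (0,1,0)&A_2\\
(0,2,-1)&(0,1,0),\ (1,1,-1)&A_3
\end{array}
$$
Now $(0,2,-1)$, $(1,0,0)$, $(2,-2,1)$ is a rainbow progression, a contradiction.

So every unit triangle has at most two colors. If one has exactly the colors $A_j,A_k$, then its side of direction $i$ is monochromatic and its other two sides are not. The triangles adjacent along these two sides again have exactly the colors $A_j,A_k$. This propagates along the whole strip between two consecutive lattice lines of direction $i$. Two strips of different directions share a triangle. Hence all bichromatic unit triangles have the same pair of colors, and the lemma follows.
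\end{proof}

\begin{lemma}\label{lem:klein}
Let $E\le 2G$ be a subgroup with cosets $X_1,X_2,X_3$ in $G$ such that $c(X_i)=\{A_j,A_k\}$ for each $i$. Let $E_i$ be the group of translations in $E$ which preserve the coloring of $X_i$, and let $E_0=E_1\cap E_2\cap E_3$. Then $E/E_0\cong\Z_2^2$, and the $E_i/E_0$ are its three subgroups of order two. Moreover, $X_1+d\subseteq A_i$ whenever $2d\in E_i\setminus E_0$.
\end{lemma}

\begin{proof}
If $e\in E\setminus E_i$, then $A_jA_k$ is an edge of $\Gamma_e$. So $E=E_1\cup E_2\cup E_3$ by Proposition~\ref{prop:dom}, and Theorem~\ref{thm:scorza} gives the first statement. In particular $2E\subseteq E_0$, and every element of $E\setminus E_j$ exchanges the two colors of $X_j$.

Let $x\in X_1$ and $2d\in E_i\setminus E_0$. It suffices to show that $c(x+d)\in c(X_j)$ for both indices $j\neq i$. For $j=1$ this follows from the progression $(x,x+d,x+2d)$. For $j\ne1$, take $y\in X_j\cap A_1$ and $e\in E\setminus E_1$. The points $x$ and $x+e$ have colors $A_2$ and $A_3$ in some order, and $y+2e\in A_1$. Hence
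$$z=2x-y=2(x+e)-(y+2e)\in A_1 .$$
The point $y+2d$ has the other color of $X_j$, and $(y+2d,x+d,z)$ is a progression. Therefore $c(x+d)\in c(X_j)$.
\end{proof}

\section{Periodic sets of differences}\label{sec:core}

For a color $C$, let $D_C$ be the set of elements of $2G$ dominated by $C$, and let
$$M_C=\{e\in G: D_C+e=D_C\}$$
be its period. It is a subgroup, and $M_C\subseteq D_C$ since $0\in D_C$. The next lemma shows that dominant colors can behave irregularly only inside these subgroups.

\begin{lemma}\label{lem:periods}
\begin{enumerate}
\item[{\rm (i)}] If $C$ and some other color both dominate $e\in2G$, then $e\in M_C$.
\item[{\rm (ii)}] If $C$ dominates $2d$ but not $d$, then $2d\in M_C$.
\item[{\rm (iii)}] If $e_1,e_2,e_3\in2G$ have sum zero and are dominated by distinct colors $A_1,A_2,A_3$ respectively, then $e_i\in M_{A_i}$ for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
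(i) Let $A$ be the other color. Every class other than $A$ and $C$ is invariant under translation by $e$. If $e'\in 2G\setminus D_C$, there are points $x,x+e'\notin C$ of distinct colors. One of them is not in $A$, and moving it by $\pm e$ shows that $e'\pm e\notin D_C$.

(ii) Since the hypothesis also holds for $-d$, it suffices to show that $2h+2d\in D_C$ implies $2h\in D_C$. Suppose not. Then there are points $x\in A$ and $x'=x+2h\in B$, where $A,B,C$ are distinct. As $C$ dominates both $2d$ and $2h+2d$, the colors of $x-2d$ and $x'+2d$ lie in $\{A,C\}\cap\{B,C\}$. So
$$x-2d\in C,\qquad x'+2d\in C,$$
and $AC$, $BC$ are edges of $\Gamma_{2d}$. The graph $\Gamma_d$ has an edge which avoids $C$, and by Lemma~\ref{lem:words}~(ii) this edge is $AB$. Since $AB$ is not an edge of $\Gamma_{2d}$, there is a coset of $\langle d\rangle$ along which the colors $A$ and $B$ alternate.

Let $a$ be any point of color $A$ in this coset, and put $z=2a-x$. We have
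$$z-2d=2(a-d)-x=2(a-2d)-(x-2d)\in A .$$
Hence $z\in A\cup C$, because $C$ dominates $2d$. Also $z=2(a-d)-(x-2d)\in B\cup C$, so $z\in C$. The progressions $(x',a+h,z)$ and $(x'+2d,a+h,z-2d)$ now give $a+h\in C$. The same argument applied to $a+2d$ gives $a+2d+h\in C$. Therefore
\begin{align*}
a-h=2a-(a+h)&=2(a+d)-(a+2d+h)\in C,\\
2a-x'&=2(a+d)-(x'+2d)\in B .
\end{align*}
But then $(x,\,a-h,\,2a-x')$ is a rainbow progression.

(iii) Apply Lemma~\ref{lem:strips} to $E=\langle e_1,e_2\rangle$. Suppose first that one of the three pairs, say $\{A_1,A_2\}$, is not the set of colors of any coset of $E$. Then $A_3$ dominates every element of $E$. By (i), $e_1\in M_{A_1}\cap M_{A_3}$ and $e_2\in M_{A_2}\cap M_{A_3}$, and so $e_3\in M_{A_3}$.

Otherwise Lemma~\ref{lem:klein} applies. We have $e_i\in E_i$, since $A_i$ does not appear on $X_i$. Also $e_i\notin E_0$, since any two of $e_1,e_2,e_3$ generate the noncyclic group $E/E_0$. Choose $d_2,d_3$ with $2d_2=e_2$ and $2d_3=e_3$. For $x\in X_1$ we have $x+d_2\in A_2$ and $x-d_3\in A_3$. Thus $A_1$ does not dominate $d_2+d_3$, but it dominates $2(d_2+d_3)=-e_1$. By (ii), $e_1\in M_{A_1}$. The other two indices are symmetric.
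\end{proof}

Let $M$ be the union of the subgroups $M_C$ over all colors $C$. By Lemma~\ref{lem:periods}~(i),
\begin{equation}\label{eq:MC}
M\cap D_C=M_C\qquad\text{for every color } C .
\end{equation}

\begin{lemma}\label{lem:gamma}
The set $M$ is a subgroup. Let $H=\{d\in G:2d\in M\}$, so that $2H=M$. For every $d\notin H$ there is a unique color $\gamma(d)$ which dominates $2d$, and:
\begin{enumerate}
\item[{\rm (i)}] $\gamma$ is constant on each coset of $H$ in $G\setminus H$ and induces a Gallai coloring of $G/H$;
\item[{\rm (ii)}] $\gamma(d)$ dominates $d$, and $\gamma(2d)=\gamma(d)$ if $2d\notin H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\in M_A$ and $e'\in M_C$ with $A\ne C$, and let $B$ dominate $e+e'$. If $B=A$, then $e'\in D_A-e=D_A$, so $e'\in M_A$ by \eqref{eq:MC}, and $e+e'\in M_A$. The case $B=C$ is symmetric. Otherwise $e+e'\in M_B$ by Lemma~\ref{lem:periods}~(iii). So $M$ is a subgroup.

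By Proposition~\ref{prop:dom} and Lemma~\ref{lem:periods}~(i), each $e\in 2G\setminus M$ has a unique dominant color. Let $m\in M_C$. If the dominant colors of $e$ and $e+m$ were distinct, neither would be $C$, and Lemma~\ref{lem:periods}~(iii) applied to $e,m,-e-m$ would give $e\in M$. Hence $\gamma$ is constant on cosets of $H$. It induces a Gallai coloring by Lemma~\ref{lem:periods}~(iii) again.

By Lemma~\ref{lem:periods}~(ii), $\gamma(d)$ dominates $d$. In particular, if $2d\notin H$ then $\gamma(2d)$ dominates $2d$, so it equals $\gamma(d)$.
\end{proof}

We keep this meaning of $H$ and $\gamma$ for the rest of the section.

\begin{lemma}\label{lem:onecoset}
If a coset $Q_0$ of $H$ is not monochromatic, then $Q_0+d$ is monochromatic of color $\gamma(d)$ for every $d\notin H$.
\end{lemma}

\begin{proof}
The color $A=\gamma(d)$ dominates the difference between any point of $Q_0+d$ and any point of $Q_0$. This gives the result if $Q_0$ has two colors other than $A$. So let $c(Q_0)=\{A,B\}$. Then $Q_0+d\subseteq A\cup B$. Suppose that $q+d\in B$ for some $q\in Q_0$.

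Since $B$ does not dominate $2d$, the graph $\Gamma_{2d}\subseteq\Gamma_d$ has an edge $AF$ with $F\ne B$. Take $x\in F$ such that $x+d$ or $x-d$ is in $A$. Then $x\notin Q_0\cup(Q_0+d)$, and comparing $x$ with the two colors of $Q_0$ gives $\gamma(x-q)=F$. Thus $x+d\notin A$, because $x+d$ and $q+d\in B$ differ by $x-q$. So $x-d\in A$. Comparing $x$ with $q+d$, and $x-d$ with a point of $Q_0\cap B$, we get $\gamma(x-q-d)=B$. Now $\gamma(d)$, $\gamma(x-q-d)$ and $\gamma(x-q)$ are distinct, contrary to Lemma~\ref{lem:gamma}~(i).
\end{proof}

\begin{lemma}\label{lem:basic}
The coloring of every coset of $H$ is basic.
\end{lemma}

\begin{proof}
We consider two cases.

{\it Case 1\/}: $M=M_C$ for some color $C$. Let $a,b\notin C$ have distinct colors and lie in the same coset of $H$. Since $C$ dominates all of $M=2H$, we have $a-b\notin 2H$. For the same reason $2b-a\in a+2H$ does not have the color of $b$, so it has the color of $a$. The coloring of the coset is of star type.

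{\it Case 2\/}: $M\ne M_C$ for every $C$. We first show that each coset of $M$ has at most two colors. Suppose that three points of one coset have distinct colors, and choose a dominant color for each of their three differences. By Lemma~\ref{lem:strips} some color $C$ is chosen twice. By \eqref{eq:MC} two of the differences, and hence all three, lie in $M_C$. This is impossible, as two of the points are not in $C$.

Consider the pairs $c(X)$, where $X$ runs over the bichromatic cosets of $M$. By \eqref{eq:MC} no color belongs to all of them. Any two such pairs $c(X)$, $c(Y)$ intersect. Indeed, $M$ is not the union of two proper subgroups, so some $m\in M$ preserves the coloring of neither $X$ nor $Y$, and both pairs contain a dominant color of $m$. Hence the pairs are exactly the three pairs from a set $\{A_1,A_2,A_3\}$.

Apply Lemma~\ref{lem:klein} with $E=M$. Each of $E_1,E_2,E_3$ is determined by the other two, so $E_i$ preserves the coloring of every coset of $M$ with colors $A_j,A_k$. Put
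$$L=\{d:2d\in E_0\},\qquad L_i=\{d:2d\in E_i\setminus E_0\}.$$
Doubling induces an isomorphism $H/L\cong M/E_0$. For $x\in X_1$ the coset $x+L_i$ has color $A_i$. Thus the coloring of $x+H$ is of triangle type. The other cosets of $H$ are monochromatic by Lemma~\ref{lem:onecoset}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the sufficiency of the conditions.

\begin{proposition}\label{prop:if}
A coloring which satisfies conditions {\rm (i)--(iv)} of Theorem~\ref{thm:main} for some nest is rainbow--free.
\end{proposition}

\begin{proof}
We first check that a basic coloring of a group $H$ has no rainbow progression $(x,y,z)$. Note that $x$ and $z$ lie in the same coset of $2H$. In the star type one of them, say $z$, must have the background color, and then $c(z)=c(2y-x)=c(x)$. In the triangle type their coset lies in $L$ and has colors $A_j,A_k$. Its coloring is invariant under $\langle 2L_i\rangle=2(L\cup L_i)$. So $y-x$, and hence $y$, lies in $L_j\cup L_k$, and $c(y)\in\{A_j,A_k\}$. In both cases the progression is not rainbow.

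Now let $(x,y,z)$ be a progression in $G$. If $x,z\in Q$, it is not rainbow by the above or by (iv). If some member of the nest contains exactly one of its terms, the other two have the same color by (iii). A member which contains $y$ and another term contains all three. We may therefore assume that $x$ and $z$ lie in the same layer $\Lambda$.

Take a member $R$ which misses $x$, a point $a\in R$, and put $y'=2y-a=x+z-a$. If $y'\in\Lambda$, then $y'\notin R$ and $c(y)=c(y')$ by (iii). Since $\Lambda$ has at most two colors, we are done. Suppose that $y'\notin\Lambda$. Every member containing $x$ contains $z$ and $a$, and hence $y'$. So some member contains $y'$ but not $x$. The larger of this member and $R$ is a coset $a+K$ which contains $y'$ but not $x$. Then $z\in a-(x-a)+K$, and $c(z)=c(x)$ by (ii) and (iii).
\end{proof}

\begin{proposition}\label{prop:onlyif}
Every rainbow--free coloring $c$ of an abelian group $G$ satisfies conditions {\rm (i)--(iv)} of Theorem~\ref{thm:main} for some nest.
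\end{proposition}

\begin{proof}
Let $H$ and $\gamma$ be as in Lemma~\ref{lem:gamma}. By Lemma~\ref{lem:onecoset}, at most one coset $Q_0$ of $H$ is not monochromatic. Color $G/H$ by giving each monochromatic coset its own color and $Q_0$, if it exists, a new color. By Lemmas~\ref{lem:gamma} and~\ref{lem:onecoset}, this coloring and $\gamma$ satisfy the hypotheses of Lemma~\ref{lem:nest}. Lift the resulting nest to $G$.

If $Q_0$ does not exist, the core and the layers have at most two colors each, so (i) holds. If $Q_0$ exists, it lies in every member by \eqref{eq:nest}, since the new color is not a value of $\gamma$. We then add $Q_0$ to the nest. This creates at most one new layer, which is monochromatic, and the new core $Q_0$ has a basic coloring by Lemma~\ref{lem:basic}. So (i) holds again, and by Lemma~\ref{lem:onecoset} the new member satisfies \eqref{eq:nest}.

In both cases every member is a coset $R$ of a subgroup $K\supseteq H$, and $c(a+d)=\gamma(d)$ for all $a\in R$ and $d\notin K$. This gives (ii). It also gives (iii), by Lemma~\ref{lem:gamma}. Finally, (iv) holds because $(x,x+d,x+2d)$ is not rainbow. This completes the proof of the Proposition and of Theorem~\ref{thm:main}.
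\end{proof}

\begin{remark}
Neither type of basic coloring can be omitted from the theorem. For the star type, give the eight elements of $\Z_2^3$ distinct colors. For the triangle type, take $G=\Z_4^2\oplus\Z_2^2$ and $L=\{x:2x=0\}$, and use three colors so that each pair of them appears on one of the four cosets of $2G$ in $L$. There is no background color. Every class has more than $|G|/4$ elements, so by (i) and (ii) the nest must be $\{G\}$.

For an example with empty core, color $x\in\Z$ by the exponent of $3$ in $2x+1$, and take the nest formed by the sets $\{x: 3^i\mid 2x+1\}$.
\end{remark}

We close the section with a closer look at the star type.

\begin{lemma}\label{lem:star}
Let $c$ be a coloring of $G$ of star type, with background $C$ and at least two other colors. Let $K$ be the subgroup generated by the differences of points outside $C$. For $A\ne C$, let $K_A$ be the subgroup generated by the differences of points outside $A\cup C$. Then $A+2K_A=A$ and $2K\subseteq K_A$. In particular, $c$ is constant on the cosets of $4K$.
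\end{lemma}

\begin{proof}
The class $A$ is invariant under the reflections $x\mapsto2b-x$ with $b\notin A\cup C$, and composing them in pairs gives $A+2K_A=A$. If $a\in A$ and $b\notin A\cup C$, then $2a-b$ has the color of $b$, so $2(a-b)\in K_A$. The elements $a-b$ generate $K$.
\end{proof}

\begin{remark}\label{rem:star}
By Lemma~\ref{lem:star}, these colorings are exactly the ones obtained as follows. In a coset of a subgroup $K$, label some cosets of $2K$ with at least two colors other than $C$, so that cosets with distinct labels are distinct modulo $2G$. In each labeled coset $X$ choose any nonempty subset which is invariant under translation by $4K$, and by $2(Y-X)$ for every coset $Y$ with a different label. Color this subset with the label of $X$, and color all remaining points with $C$.
\end{remark}

\section{The smallest color class}\label{sec:small}

In this section we prove Theorem~\ref{thm:mk} and keep its notation. Let $F_k(G)$ denote the maximum in its statement. It is defined for every integer $k$, and $F_k(G)=n$ for $k\le1$. Put $u=|2G|=n/2^s$, which is even exactly when $G$ has an element of order $4$. A subgroup of odd index has the same values of $s$ and $N_j$ as $G$. Note also that merging color classes keeps a coloring rainbow--free.

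\begin{proposition}\label{prop:lower}
We have $m_k(G)\ge F_k(G)$ for every $k\ge1$.
\end{proposition}

\begin{proof}
Let $\ell$ be an odd divisor of $n$. Take subgroups $G=G_0>\dots>G_h=K$ with $[G:K]=\ell$ and with each $G_i/G_{i+1}$ of prime order $p_i$. Color the nonzero elements of $G_i/G_{i+1}$ with $w(p_i)$ new colors, invariantly under multiplication by $-1$ and $2$, and lift this coloring to $G_i\setminus G_{i+1}$. We obtain $w(\ell)$ classes of size at least $|K|$. By Proposition~\ref{prop:if}, any basic coloring of $K$ completes this to a rainbow--free coloring.

Let $j=k-w(\ell)$. If $j\le1$, give $K$ one new color and merge classes if necessary. If $j=2$, split $K$ as evenly as possible between two new colors. If $3\le j\le 2^s$, distribute the cosets of $2K$ as evenly as possible among $j$ new colors. This proves $m_k(G)\ge f_j(n/\ell)$, except when $j=3$, $N_3=2^{s+1}$ and $s$ is odd.

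In that case $2^s=3t+2$ with $t\ge2$, and $K$ maps onto $V=\Z_4\oplus\Z_2^{s-1}$. The subgroup $\{x\in V:2x=0\}$ consists of $2^{s-1}\ge t+2$ cosets of $2V$, each with two elements. Color $t+1$ of them with $A$, and split one more between $B$ and $C$. Share the remaining $2t$ cosets of $2V$ equally between $B$ and $C$. For $a\in A$ and $b\in B$ we have $2b-a\in A$ and $2a-b=-b\in B$. So this coloring and its lift to $K$ are of star type. The smallest class has $2t+1=\lfloor N_3/3\rfloor$ of the $N_3$ elements of $V$, as required.
\end{proof}

For the upper bound we first count the colors in a special case.

\begin{lemma}\label{lem:count}
Suppose that a $k$--coloring of $G$ satisfies the conditions of Theorem~\ref{thm:main} for a nest of subgroups $G=H_0>\dots>H_t=H$, where $G/H$ is a nontrivial $2$--group. Then $k\le2^s$.
\end{lemma}

\begin{proof}
Let $T=\{x:2x\in H\}$ and $|T/H|=2^r$. Then $1\le r\le s$, and $H$ meets exactly $2^{s-r}$ cosets of $2G$. By (iii), every color which appears outside $H$ appears on $T\setminus H$. If $[T\cap H_i:T\cap H_{i+1}]=2^{r_i}$, then $T\cap(H_i\setminus H_{i+1})$ has at most $\min\{2,2^{r_i}-1\}\le r_i$ colors, by (i) and (ii). So at most $r$ colors appear outside $H$. Call the other colors \emph{inner}.

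No coset of $2G$ contains two whole classes $A$ and $B$. Otherwise choose $a\in A$ and $b\in B$ such that the order of $b-a$ is divisible by the largest possible power of $2$. Since $n$ is even, $b-a=2d$ for some $d$ whose order is divisible by a larger power of $2$. As $a+d\in A\cup B$, one of the pairs $(a,a+d)$ and $(a+d,b)$ contradicts our choice.

If $x$ and $x+2d$ have distinct inner colors, then $x+d$ has an inner color, so $d\in H$. Thus two inner colors which meet a common coset of $2G$ meet a common coset of $2H$. In the star type one of them is then the background, and in the triangle type both are among $A_1,A_2,A_3$. Since any two classes together meet at least two cosets of $2G$, in either type there are at most $2^{s-r}+1$ inner colors, and at most one if $r=s$. For $s=1$ this gives $k\le2$. For $s\ge2$ it gives $k\le r+2^{s-r}+1\le 2^{s-1}+2\le2^s$.
\end{proof}

\begin{proposition}\label{prop:upper}
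We have $m_k(G)\le F_k(G)$ for every $k\ge1$.
\end{proposition}

\begin{proof}
The proof is by induction on $n$. The statement is clear for $k\le2$. Let $c$ be a rainbow--free $k$--coloring with $k\ge3$ whose smallest class has size $m$. Each of the following two conditions implies $m\le F_k(G)$.
\begin{enumerate}
\item[(a)] At most $\min\{2,w(\ell)\}$ colors appear outside some coset of a subgroup $O$ of odd index $\ell>1$.
\item[(b)] We have $k\le2^s$ and $m\le n/(2(k-1))$.
\end{enumerate}
Indeed, under (a) the coset contains at least $k'=\max\{1,k-w(\ell)\}$ whole classes. By merging classes and by induction,
$$m\le m_{k'}(O)\le F_{k'}(O)=F_{k-w(\ell)}(O)\le F_k(G).$$
Under (b), let $2^b$ be the least power of $2$ with $2^b\ge k$. Then $b\le s$ and $2^b\le2(k-1)$, so $m\le 2^{s-b}u\le\lfloor2^s/k\rfloor u\le f_k(n)$.

After a translation, Theorem~\ref{thm:main} gives a nest of subgroups $G=H_0>\dots>H_t=H$. We consider four cases.

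{\it Case 1\/}: $G/H$ is not a $2$--group. Let $i$ be least such that $G/H_{i+1}$ is not a $2$--group, and let $2^a$ be the largest power of $2$ dividing $n$. The subgroup $O=\{x:2^ax\in H_{i+1}\}$ has odd index $\ell>1$. For $x\notin O$ we have $2^ax\in H_i\setminus H_{i+1}$, and $c(\pm 2^jx)=c(x)$ for all $j\ge0$ by (iii). Hence $G\setminus O$ has at most two colors, and by (ii) the cosets of $O$ in it are monochromatic. If $w(\ell)=1$, then $\ell\in\mathcal P_0$ and these cosets all have the same color. So (a) holds.

{\it Case 2\/}: $G/H$ is a nontrivial $2$--group. By Lemma~\ref{lem:count}, $k\le2^s$. If $H_1$ has index $2$, it contains $k-1$ whole classes. Otherwise it has index at least $4$ and contains at least $k-2$ whole classes. Since $4(k-2)\ge2(k-1)$, condition (b) holds.

{\it Case 3\/}: $H=G$ and $c$ is of triangle type. Then $s\ge2$. If $k\ge4$, the $k-3$ classes other than $A_1,A_2,A_3$ are unions of cosets of $2G$ in $L$. So
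$$m\le\lfloor2^{s-2}/(k-3)\rfloor u\le\lfloor2^s/k\rfloor u=f_k(n).$$
Let $k=3$. The subgroups $2(L\cup L_i)$ have index at most $2$ in $2G$, so each bichromatic coset of $2G$ is split into equal halves. Hence all class sizes are multiples of $n/N_3$, and $m\le f_3(n)$.

{\it Case 4\/}: $H=G$ and $c$ is of star type with background $C$. The other $k-1$ classes meet pairwise disjoint sets of cosets of $2G$. So $k\le2^s+1$ and $s\ge1$. We use the notation of Lemma~\ref{lem:star}.

Suppose that $K\neq G$. If $k\le2^s$, then (b) holds. If $k=2^s+1$, then $K+2G=G$, so $K$ has odd index and (a) holds.

Suppose that $K=G$, so that $2G\subseteq K_A$ for each $A\ne C$. We may assume that $m>\lfloor2^s/k\rfloor u$. Then every class meets more than $2^s/k$ cosets of $2G$. The $k-2$ classes other than $A$ and $C$ lie in one coset of $K_A$, so
$$[G:K_A]<k/(k-2).$$
If $k\ge4$, then $K_A=G$ for every $A\neq C$. By Lemma~\ref{lem:star} all classes are then unions of cosets of $2G$, contrary to our assumption on $m$. If $k=3$ and $s\ge2$, then $2K_A$ has index at most $2$ in $2G$. So all class sizes are multiples of $n/N_3$, and $m\le f_3(n)$.

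Finally let $k=3$ and $s=1$. The two classes $A,B\ne C$ lie in different cosets of $2G$. For $a\in A$ and $b\in B$ we have $2G=4G\cup(2(b-a)+4G)$. Since $A$ contains $a$ and $a+2(b-a)$, and $A+4G=A$, we get $A=a+2G$. Likewise $B=b+2G$. This leaves $C$ empty, a contradiction.
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper} give the formula of Theorem~\ref{thm:mk}. For $k=3$, the largest of the terms with $\ell>1$, if there are any, is the right--hand side of \eqref{eq:ms}, which is at most $n/6$. The term with $\ell=1$ is zero if $s\le1$ and at least $n/4$ if $s\ge2$. This completes the proof of Theorem~\ref{thm:mk}.

\end{document}
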